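\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}

\title[Integral cohomology over line--hyperplane flag schemes]{On the integral cohomology of line bundles over line--hyperplane flag schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

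\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal X$ be the $\Z$-scheme of flags consisting of a line and a hyperplane in $\Z^{d+1}$. We determine, weight by weight, the cohomology of every line bundle on $\mathcal X$ as an abelian group, with no restriction on $d$ or on the primes involved. The groups that can have torsion are cokernels of maps between modules with monomial bases. We prove that, at a prime $p$, each monomial contributes one cyclic summand, whose order is read off from a lattice path built from the base $p$ digits of its exponents. Equivalently, we obtain the Smith normal form of every power of $x_0+\cdots+x_d$ on every monomial complete intersection over $\Z$.
\end{abstract}

\section*{Introduction}

Let $d\geq2$ and $m,n\in\N$. Write $F_{m,n}$ for the free abelian group on the monomials
\[
X^jY^{-1-i}=\prod_{t=0}^dX_t^{j_t}Y_t^{-1-i_t},\qquad i,j\in\N^{d+1},\quad |j|=m,\quad |i|=n-1.
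\]
Multiplication by $f=X_0Y_0+\cdots+X_dY_d$ defines a map
\[
\phi_{m,n}:F_{m-1,n+1}\longrightarrow F_{m,n},
\]
where a monomial is zero as soon as some $Y_t$ has exponent $0$. The equation $f=0$ cuts out the flag scheme $\mathcal X$ in $\mathbb P^d\times\mathbb P^d$. The line bundle of weight $\mu=m\omega_1-(n+d)\omega_d$ on $\mathcal X$ has at most two non-zero cohomology groups,
\[
H^{d-1}(\mu)=\ker\phi_{m,n},\qquad H^d(\mu)=\coker\phi_{m,n},
\]
and they are also its cohomology groups on the full flag scheme of $\SL_{d+1}$ \cite[\S2]{Liu}. The kernel is free, of known character. The problem posed by Liu in \cite{Liu} is to find the cokernel.

Liu reduced each weight space of $H^d(\mu)$ to the cokernel of a matrix of multinomial coefficients. For $m=n$ she obtained its order from a determinant of Proctor \cite{Pro}; see \cite{LP} for a sequel. Later work concerns a base field of characteristic $p$. Gao and Raicu \cite{GR} decided when the cohomology vanishes, O'Dorney \cite{OD} gave closed character formulas for $d=2$, and Kyomuhangi, Marangone, Raicu and Reed \cite{KMRR} computed the characters for all $d$. Their theorem counts the cyclic summands of $H^d(\mu)\otimes\Z_p$, but does not give their orders. Over $\Z$, the weights with all $i_t+j_t\le1$ are covered by Wilson's diagonal form for inclusion matrices \cite{Wil}. For $d=2$ the matrices include the Carlitz matrices, whose Smith forms are discussed as an open problem in \cite{Kup,CGJL}.

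We solve the problem in general. In Section~\ref{sec:rule} we attach to a prime $p$ and a pair $(i,j)$ an explicit number $e_p(i,j)\in\N\cup\{\infty\}$.

\begin{theorem}\label{thm:main}
For all $d\geq2$, all $m,n\in\N$ and every prime $p$,
\[
H^d(\mu)\otimes\Z_p\;\cong\bigoplus_{|j|=m,\ |i|=n-1}\Z_p/p^{e_p(i,j)}\Z_p ,
\]
where $p^\infty=0$. The isomorphism is equivariant for the diagonal torus, the summand $(i,j)$ having the weight of $X^jY^{-1-i}$.
\end{theorem}

Up to the diagram automorphism, these are the only line bundles on $\mathcal X$ whose cohomology can have torsion. Indeed, for the others the cohomology over a field sits in one degree, independent of the field (cf.\ \cite[\S2.1]{KMRR}). So Theorem~\ref{thm:main} gives the integral cohomology of all line bundles on $\mathcal X$. We do not describe the extensions between its $\SL_{d+1}$-composition factors.

The proof has two parts. We first compute the constant terms of certain matrices over $\Z_p[f]$, which we call towers, by a descent that divides all weights by $p$ (Sections~\ref{sec:mat} and~\ref{sec:tower}). We then express the weight spaces in terms of towers (Sections~\ref{sec:chi} and~\ref{sec:dec}). Several ideas are borrowed. The operations $\Theta$ of Section~\ref{sec:mat} are modelled on translation functors for $\mathfrak{sl}_2$, described through the Casimir operator as in \cite{BG,Soe}. The elements $\chi_q$ of Section~\ref{sec:chi} lift Green's generators of the representation ring in characteristic $p$ \cite{Gre,HM}, a ring that is also central to \cite{KMRR}. The reflections of Section~\ref{sec:dec} are in the spirit of the path model \cite{Lit}.

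\section{Notations}

The prime $p$ is fixed and $v$ is the $p$-adic valuation. The letters $q,q',Q$ denote powers of $p$, and $k=v(q)$. We put $\sgn0=0$.

For $h\in\N^{d+1}$ let
\[
R_h=\Z[x_0,\dots,x_d]/(x_0^{h_0+1},\dots,x_d^{h_d+1}),\qquad f=x_0+\cdots+x_d .
\]
The weight of $X^jY^{-1-i}$ is given by $h=i+j$. Identifying this monomial with $x^j\in R_h$, we see that the corresponding weight space of $H^d(\mu)$ is the component $(R_h/fR_h)_m$ of degree $m$. From now on $d\geq0$ is arbitrary, and a \emph{monomial of weight $h$} is a pair $u=(i,j)$ of elements of $\N^{d+1}$ with $i+j=h$.

Consider the graded $\Z_p[f]$-modules that are free of finite rank over $\Z_p$, with $f$ of degree $-2$. On a tensor product over $\Z_p$, $f$ acts by $f\otimes1+1\otimes f$. Let $\cR$ be their split Grothendieck ring, tensored with $\Q$. Let $\delta_a=\Z_p[f]/(f^a)$, generated in degree $a-1$. Thus $[\delta_1]=1$, and $R_h\otimes\Z_p=\bigotimes_t\delta_{h_t+1}$, with $x^j$ in degree $|i|-|j|$. The multiplicity of a given non-zero cyclic module in a given component of $M/fM$ is additive in $M$, so it is a linear form on $\cR$.

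\section{Description of the groups $H^d(\mu)$}\label{sec:rule}

\subsection{The path of a monomial}
Let $u=(i,j)$ and $q\geq p$. Let $\bar\imath_t,\bar\jmath_t\in[0,q-1]$ be the residues of $i_t,j_t$ modulo $q$, and put
\[
c_0=1,\qquad c_{t+1}=c_t+\bar\imath_t-\bar\jmath_t\quad(0\le t\le d).
\]
We say that the index $t$ \emph{meets} $A$ modulo $q$ if $A$ is the one and only multiple of $q$ in the interval $[c_t-\bar\jmath_t,\,c_t+\bar\imath_t]$.

This interval equals $[c_{t+1}-\bar\imath_t,\,c_{t+1}+\bar\jmath_t]$, so each of its points is at distance $<q$ from both $c_t$ and $c_{t+1}$. Hence, if $t$ meets nothing, $c_t$ and $c_{t+1}$ lie strictly between the same two consecutive multiples of $q$. It follows that:
\begin{itemize}
\item if there is no meeting, then $0<c_{d+1}<q$;
\item the first multiple met is $0$ or $q$, and each later one differs from the preceding one by $0$ or $\pm q$;
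\item the last multiple met is at distance $<q$ from $c_{d+1}$.
\end{itemize}

A \emph{path} is a finite sequence of points of $\Z^2$; its \emph{steps} are the successive differences. We now either declare $u$ \emph{null} or attach a path $\pi(u)$ to it.

\begin{enumerate}
\item[(a)] If there is no meeting for any $q$, then $\pi(u)$ is the single point $(1+|i|-|j|,\,0)$.
\end{enumerate}
Otherwise, take the least $q=p^k$ for which there is a meeting. List the multiples met, in order, and erase consecutive repetitions. This gives $A_0,\dots,A_N$. Put $r=c_{d+1}-A_N$ and $u'=(\lfloor i/q\rfloor,\lfloor j/q\rfloor)$.
\begin{enumerate}
\item[(b)] If $A_0=0$, or if $u'$ is null, then $u$ is null.
\item[(c)] If not, $\pi(u)$ is obtained from $\pi(u')$ as follows. Multiply the abscissa of the first point by $q$. Replace each step $(x,y)$ by $(qx,\,y+k\sgn x)$. Then append the steps $(x,(k-1)\sgn x)$ for
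\[
x=A_1-A_0,\ \dots,\ A_N-A_{N-1},\ r .
\]
\end{enumerate}
The recursion ends because $(0,0)$ falls under (a). The last point of $\pi(u)$ has abscissa $1+|i|-|j|$.

\subsection{The exponent of a path}
The \emph{reduction} of a path $\pi$ is defined as follows. Delete the points whose abscissa is not divisible by $p$. Replace the first remaining point $(x,y)$ by $(x/p,y)$. Replace each step $(x,y)$ of the remaining path by
\[
(x/p,\ y-\sgn x)\quad\text{if }x\neq0,\qquad\qquad(0,\ y-\sgn y)\quad\text{if }x=0 .
\]
Repeat until the path is empty or its first point has the form $(0,y)$. Put $e(\pi)=\infty$ in the first case and $e(\pi)=y$ in the second. Finally,
\[
e_p(u)=0\ \text{ if $u$ is null},\qquad e_p(u)=e(\pi(u))\ \text{ otherwise}.
\]
Theorem~\ref{thm:main} follows from the next statement, whose proof is completed in \S\ref{ss:end}.

\begin{theorem}\label{thm:alg}
For all $d\geq0$, $h\in\N^{d+1}$ and $m\in\N$,
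\[
(R_h/fR_h)_m\otimes\Z_p\cong\bigoplus_{i+j=h,\ |j|=m}\Z_p/p^{e_p(i,j)}\Z_p .
\]
\end{theorem}

\begin{rmk}
Take $p=2$, $i=(5,2,2)$ and $j=(0,3,7)$. Modulo $2$ we get $(A_0,A_1)=(2,0)$ and $r=0$. The monomial $u'=((2,1,1),(0,1,3))$ has no meeting modulo $2$, and modulo $4$ it gives $A_0=4$, $N=0$, $r=-3$. Omitting a zero step, $\pi(u)$ and its reductions are
\begin{gather*}
(8,0),(2,-2),(0,-2)\ \rightsquigarrow\ (4,0),(1,-1),(0,0)\\
\rightsquigarrow\ (2,0),(0,1)\ \rightsquigarrow\ (1,0),(0,2)\ \rightsquigarrow\ (0,2).
\end{gather*}
So $e_2(u)=2$. This accounts for the $2$-part of $(R_{(5,5,9)}/f)_{10}=\Z/\binom{10}5=\Z/252$.
\end{rmk}

\section{Homogeneous matrices}\label{sec:mat}

\subsection{Definitions}
A \emph{homogeneous matrix} is a square matrix whose rows and columns carry rational \emph{weights}, such that the entry in a row of weight $w$ and a column of weight $w'$ lies in $\Q_pf^{(w-w')/2}$. It is determined by its weights and its value at $f=1$. We also write $w$ for the diagonal matrix of row or column weights. The $1\times1$ matrix $p^yf^c$ has row weight $c$ and column weight $-c$. Except in Lemma~\ref{lem:rule} and in the proof of Lemma~\ref{lem:seq}, the weights of a matrix will be integers of the same parity, so the exponents of $f$ will be integers.

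For $\tau\geq0$, let $\cO_\tau$ be the ring spanned over $\Z_p$ by the $p^yf^\nu$ with $\nu\geq0$ and $y+\nu\tau\geq0$. It grows with $\tau$. Write $\psi\sim_\tau\psi'$ if $U\psi=\psi'U'$ for some homogeneous $U,U'$ that are invertible over $\cO_\tau$. A homogeneous matrix over $\cO_\tau$ is invertible as soon as its constant term is invertible over $\Z_p$, since the other terms raise weights. If $\psi\sim_\tau\psi'$ and no exponent is negative, the constant terms of $\psi$ and $\psi'$ are equivalent over $\Z_p$, weight by weight.

Let $I_q\psi=\psi(f^q)$, with all weights multiplied by $q$. With $\theta=f\,d/df$, $r\geq0$ and $a\in\Z$, let
\[
\Theta_{r,a}\psi=\begin{pmatrix}\psi&-p^af^{-r}\theta\psi\\0&\psi\end{pmatrix}.
\]
Here an index $\ell$ of weight $w$ gives two indices $\ell^-,\ell^+$, in this order, of weights $w-r$ and $w+r$. Both operations respect products and direct sums, and
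\begin{equation}\label{eq:comm}
I_q\Theta_{r,a}=\Theta_{qr,a-k}I_q .
\end{equation}
If the weights are integers of the same parity, then $\theta\psi=\lfloor w/2\rfloor\psi-\psi\lfloor w/2\rfloor$. Hence
\begin{equation}\label{eq:clip}
\Theta_{0,a}\psi\ \text{is equivalent to}\ \psi\oplus\psi\ \text{by constant matrices over $\Z_p$, if } a\geq0 .
\end{equation}

\subsection{Casimir structures}
A \emph{Casimir structure} on $\psi$ consists of two homogeneous matrices, one indexed by the rows of $\psi$ and one by its columns. Both are written $E$ or $E_\psi$. We require that all their exponents be positive and that $\Omega=w^2/4+E$ satisfy $\Omega\psi=\psi\Omega$. We give $p^yf^c$ the structure $E=0$, and $I_q\psi$ the structure $q^2E(f^q)$.

To treat $\Theta_{r,a}\psi$, put $f=1$ and $\alpha=p^a$. Let $V$ be the $\Q_p$-vector space with basis the row indices, or the column indices, of $\psi$. Adjoin a square root $\xi$ of $\Omega$: the space $\widetilde V=V\oplus\xi V$ has the basis
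\begin{equation}\label{eq:basis}
\ell^-=\ell,\qquad\ell^+=\alpha(\xi+w_\ell/2)\,\ell .
\end{equation}
The $\xi$-linear extension of $\psi$ sends $\ell^+$ to $\sum_{\ell'}\psi_{\ell'\ell}\big(\ell'^+-\alpha\frac{w_{\ell'}-w_\ell}2\ell'^-\big)$. So its matrix is $\Theta_{r,a}\psi$. Moreover
\begin{equation}\label{eq:xi}
\xi=\begin{pmatrix}-w/2&\alpha E\\\alpha^{-1}&w/2\end{pmatrix}.
\end{equation}
We take $(\xi+r/2)^2$ as the new $\Omega$. Squaring and restoring $f$ gives
\begin{equation}\label{eq:newE}
E_{\Theta_{r,a}\psi}=\begin{pmatrix}E&\alpha f^{-r}(r-\theta)E\\r\alpha^{-1}f^r&E\end{pmatrix}.
\end{equation}
This is a Casimir structure provided the exponents of $E$ are $\geq r$.

\begin{lemma}\label{lem:rule}
Let $r$ be a positive integer prime to $p$, let $0\le s\le r$ be rational, and suppose that $p^{-b}f^s\in\cO_\tau$.
\begin{enumerate}
\item We have $\Theta_{s,b}(p^yf^r)\sim_\tau p^{y-b}f^{r+s}\oplus p^{y+b}f^{r-s}$.
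\item Let $\psi$ have weights in $p\Z$ and a Casimir structure $E$. Suppose that $p^{b-a}f^{r-s}\in\cO_\tau$ and that $p^{a+b}f^{-r-s}E$ has entries in $p\cO_\tau$. Then
\[
\Theta_{s,b}\Theta_{r,a}\psi\ \sim_\tau\ \Theta_{r+s,a+b}\psi\ \oplus\ \Theta_{r-s,a-b}\psi .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The entry $-rp^{y+b}f^{r-s}$ divides the other entries in $\cO_\tau$. Use it as a pivot.

(2) Put $\eta=p^b$. The left side is the matrix of $\psi$ on $\widetilde V\oplus\zeta\widetilde V$, where $\zeta^2=(\xi+r/2)^2$. With $\gamma=\xi+w/2$ and $w=w_\ell$, its basis is
\[
\ell^{--}=\ell,\quad\ell^{-+}=\eta\big(\zeta+\tfrac{w-r}2\big)\ell,\quad\ell^{+-}=\alpha\gamma\ell,\quad\ell^{++}=\alpha\eta\big(\zeta+\tfrac{w+r}2\big)\gamma\ell .
\]
The substitution $\zeta\mapsto(\xi+r/2,\,-\xi-r/2)$ defines a map $U$ to $\widetilde V\oplus\widetilde V$ which commutes with $\psi$. In the first copy take the basis $\ell_1^-=\ell$, $\ell_1^+=\alpha\eta\gamma\ell$. In the second take $\ell_2^-=\eta\ell$, $\ell_2^+=\alpha\gamma\ell$. In these bases $\psi$ acts by the right side.

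Since $\gamma^2\ell=w\gamma\ell+E\ell$, the four basis vectors above are sent to
\[
(\ell,\ell),\quad\big(\eta\gamma\ell,\ \eta(w-r-\gamma)\ell\big),\quad(\alpha\gamma\ell,\alpha\gamma\ell),\quad\big(\alpha\eta((w+r)\gamma\ell+E\ell),\ -\alpha\eta E\ell\big).
\]
Order the rows as $\ell_1^-,\ell_2^-,\ell_2^+,\ell_1^+$ and restore $f$. Then
\[
U=\begin{pmatrix}
1&0&0&\alpha\eta f^{-r-s}E\\
\eta^{-1}f^s&w-r&0&-\alpha f^{-r}E\\
0&-\alpha^{-1}\eta f^{r-s}&1&0\\
0&\alpha^{-1}f^r&\eta^{-1}f^s&w+r
\end{pmatrix}.
\]
By the hypotheses, all entries lie in $\cO_\tau$, and those involving $E$ lie in $p\cO_\tau$. Modulo $p$, the constant term is triangular with invertible diagonal. This applies to the rows and to the columns of $\psi$.
\end{proof}

\subsection{Standard matrices and towers}
For $q=p^k\geq1$ and an integer $0\le r\le q$, put
\[
\sS_{q,r}=\Theta_{r,-k}I_q,\qquad\sT_{q,r}=\Theta_{r,1-k}I_q .
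\]
A \emph{standard matrix} is obtained from some $f^c$, $c\in\N$, by a sequence of operations $\sS_{q,r}$. A \emph{tower} is obtained from some $f^c$, $c\geq1$, by a sequence of operations $\sT_{1,1}$ and $\sT_{q,r}$ with $q\geq p$. By \eqref{eq:newE} and induction, both carry Casimir structures, and
\begin{equation}\label{eq:int}
E\ \text{(for a standard matrix) and }pE\ \text{(for a tower) have entries in }f\Z_p[f].
\end{equation}

With $x^2=0$ we can write $\sS_{q,r}\psi=\psi(f^q-xf^{q-r})$ and $\sT_{q,r}\psi=\psi(f^q-pxf^{q-r})$. On cokernels, these operations and $I_q$ are therefore extensions of scalars along finite free ring maps. So they induce linear operators on $\cR$. Standard matrices and towers have classes $[\psi]=[\coker\psi]\in\cR$, where a row of weight $w$ gives a generator of degree $w-1$. We have $[f^c]=[\delta_c]$, and on $\cR$
\[
\sS_{1,1}=[\delta_2]\cdot{},\quad\sS_{q,0}=\sT_{q,0}=2I_q,\quad\sT_{q,q}=I_q\sT_{1,1},\quad I_Q\sS_{q,r}=\sS_{Qq,Qr}.
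\]
The operator $I_q$ is injective on $\cR$. This follows from the Krull--Schmidt theorem, because the restriction of $I_qM$ to $\Z_p[f^q]$ is a sum of $q$ shifted copies of $M$.

\section{The constant term of a tower}\label{sec:tower}

A \emph{word} consists of a monomial $p^yf^c$, with $c\in\N$, and of \emph{letters} $(r_1,a_1),\dots,(r_l,a_l)$ in $\N\times\Z$. We identify it with the matrix $\Theta_{r_l,a_l}\cdots\Theta_{r_1,a_1}(p^yf^c)$. Its \emph{paths} are the $2^l$ paths that start at $(c,y)$ and have steps $\pm(r_1,-a_1),\dots,\pm(r_l,-a_l)$. They index the rows, and the weight of a row is the final abscissa of its path. By \eqref{eq:comm}, towers are words, and so are their images under $I_q$.

\begin{proposition}\label{prop:tower}
Let $\psi$ be a tower and $w\in\Z$. The block of weight $w$ of the constant term of $\psi$ is equivalent over $\Z_p$ to a rectangular diagonal matrix with entries $p^{e(\pi)}$, one for each path $\pi$ of $\psi$ with final abscissa $w$. (When $e(\pi)=\infty$, the row is zero.)
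\end{proposition}

The induction requires a larger class of words. A letter $(r,a)$ has \emph{type} $(q,\sigma,\tau)$ if
\[
0\le r\le q\qquad\text{and}\qquad0\le r\tau-a\le q\tau+v(q)-\sigma .
\]
A \emph{tail from $\tau_0\geq0$} is a possibly empty sequence of letters of types $(1,\tau_0,\tau_1)$, $(1,\tau_1,\tau_2),\dots$. Necessarily $\tau_0\le\tau_1\le\cdots$. A word is \emph{admissible} if it has one of the following forms, where $\varphi$ is a tower and $q\geq p$:
\begin{enumerate}
\item[(i)] $p^yf^c$, followed by a tail;
\item[(ii)] $\Theta_{r,a}I_q\varphi$, with $(r,a)$ of type $(q,1,\tau_0)$, followed by a tail from $\tau_0$;
\item[(iii)] $I_q\varphi$.
\end{enumerate}
The letter $(r,1-k)$ of $\sT_{q,r}$ has type $(q,1,0)$. The letter $(1,1)$ of $\sT_{1,1}$ has both types $(1,0,1)$ and $(1,1,1)$. A letter of type $(1,1,\tau)$ also has type $(1,0,\tau)$. Hence
\begin{equation}\label{eq:adm}
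\text{a tower followed by a tail from $1$ is admissible.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:tower}]
We prove the statement for all admissible words, by induction on $c+\sum r_i$. If $c=0$, the matrix is $p^y$ times the identity and every path has exponent $y$. Assume $c>0$. Call a word \emph{closed} if $c$ and all $r_i$ are divisible by $p$.

\smallskip
\emph{1) Merging letters.} In case (iii) the word is closed and we go to step 3. In cases (i) and (ii) we read the tail letter by letter. We claim that the part read at time $\tau=\tau_i$ is $\tau$-equivalent to a direct sum of words, each of which is a monomial or has the form $\Theta_{r,a}\psi$ with the following property.

\begin{quote}
(H) The word $\psi$ is closed and has a Casimir structure. The letter $(r,a)$ has a type $(q,\sigma,\tau)$ with $q\geq p$. The exponents of $\psi$ are multiples of $q$, and $p^\sigma q^{-2}f^{-q}E_\psi$ has entries in $\cO_\tau$.
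\end{quote}

At time $\tau_0$ this holds by \eqref{eq:int}. The two inequalities defining the type show that (H) implies
\begin{equation}\label{eq:H}
p^{-a}f^r\in\cO_\tau,\qquad p^af^{-r}E_\psi\ \text{has entries in}\ q\cO_\tau .
\end{equation}

Let $(s,b)$ be the next letter, of type $(1,\tau,\tau')$. Thus $s\in\{0,1\}$ and $0\le s\tau'-b\le\tau'-\tau$. If $p^yf^\nu\in\cO_\tau$ and $\nu\geq1$, then $p^{y+b}f^{\nu-s}\in\cO_{\tau'}$. So $\Theta_{s,b}$ turns $\tau$-equivalences into $\tau'$-equivalences, and we may treat each summand separately. There are three cases.

If the summand is $p^yf^c$ with $p\nmid c$, apply Lemma~\ref{lem:rule}(1).

If it is $\Theta_{r,a}\psi$ with $p\nmid r$, then $1\le r\le q-1$ and
\[
(r\pm s)\tau'-(a\pm b)=(r\tau-a)+r(\tau'-\tau)\pm(s\tau'-b).
\]
The sum of the last two terms lies in $[0,q(\tau'-\tau)]$. So both letters $(r\pm s,a\pm b)$ have type $(q,\sigma,\tau')$, and both words $\Theta_{r\pm s,a\pm b}\psi$ satisfy (H) at time $\tau'$. Applied to them, \eqref{eq:H} gives the hypotheses of Lemma~\ref{lem:rule}(2). We replace the summand by these two words.

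If the summand is closed, we append $(s,b)$ to it and assign to this letter the type $(p,p\tau+1,\tau')$. The exponents of the summand and of its Casimir structure are multiples of $p$. That structure has entries in $p\cO_\tau$, by \eqref{eq:newE} and \eqref{eq:H}. Hence $p^{p\tau-1}f^{-p}E$ has entries in $\cO_\tau$, and (H) holds.

This proves the claim. In the first two cases, the paths of the two new words are the old paths with one point deleted, and the abscissa of that point is prime to $p$. Deleting such a point does not change the exponent. So it suffices to treat the words obtained once the whole tail has been read.

\smallskip
\emph{2) Words that are not closed.} The word $p^yf^c$ with $p\nmid c$ has constant term $0$, and its path has exponent $\infty$. Consider $\Theta_{r,a}\psi$ satisfying (H), with $p\nmid r$. Since $r<q$, its off-diagonal block has no constant term. Its constant term is thus two copies of that of $\psi$, with weights shifted by $\pm r$. On the side of paths, the last point is deleted by the reduction. So we may replace the word by the closed word $\psi$.

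\smallskip
\emph{3) Closed words.} By \eqref{eq:comm}, a closed word is the image under $I_p$ of the word with monomial $p^yf^{c/p}$ and letters $(r_i/p,a_i+1)$. The two have the same constant term, up to scaling the weights by $p$.

Every letter with $r_i=0$ has $a_i\le0$. If $a_i=0$, we replace the resulting letter $(0,1)$ by $(0,0)$. This is harmless by \eqref{eq:clip}, since constant equivalences are preserved by all the $\Theta$'s. The paths of the word so obtained are exactly the reductions of the paths of the closed word.

It remains to check that the new word is admissible. An initial part $I_q\varphi$ becomes $I_{q/p}\varphi$. A letter of type $(q,\sigma,\tau)$ becomes one of type $(q/p,\sigma,p\tau+1)$. Indeed, the upper bound in the definition increases by $q/p-1$. The quantity $r\tau-a$ increases by $r/p-1$ if $r>0$, and is replaced by $\max(r\tau-a-1,0)$ if $r=0$.

The letters created in step 1 have types $(p,p\tau+1,\tau')$, where $\tau$ is the time at which the preceding part became closed and $\tau'$ is the time at which the letter did. They now have types $(1,p\tau+1,p\tau'+1)$, so they form a tail. In case (i), the new word is therefore of the form (i). In cases (ii) and (iii), it is of the form (ii) or (iii) if $q>p$, and it is admissible by \eqref{eq:adm} if $q=p$. Since $c+\sum r_i$ has decreased, the induction applies.
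\end{proof}

\section{Multiplication by $\delta_{q+1}-\delta_{q-1}$}\label{sec:chi}

\subsection{Sequences}
Let $q\geq1$ and $A\in q\Z$. A \emph{$q$-segment} on the integer interval $[A,A+q]$ is a function
\[
s\mapsto[f^r]\qquad\text{or}\qquad s\mapsto[\sS_{q',r}\varphi],\qquad r=r_0\pm(s-A).
\]
Here $r_0\in q\Z$, $q'\geq q$, $\varphi$ is standard, and $r$ stays in the allowed range. At both ends of the interval, the matrix is the image under $I_q$ of a standard matrix.

A \emph{$q$-sequence} is a function $F:\Z\to\cR$ that is a linear combination of $q$-segments on each such interval and satisfies
\begin{equation}\label{eq:seq}
F(A+s)+F(A-s)=\sS_{q,s}I_q^{-1}F(A)\qquad(A\in q\Z,\ 0\le s\le q).
\end{equation}
By \eqref{eq:seq}, a linear combination of $q$-segments on one interval extends to a unique $q$-sequence. The $q$-sequences form a vector space, stable under the substitutions $s\mapsto A\pm s$ with $A\in q\Z$.

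\begin{lemma}\label{lem:seq}
Let $F$ be a $q$-sequence and $Q=pq$.
\begin{enumerate}
\item If $F$ agrees on $[0,q]$ with a linear combination of $Q$-segments on $[0,Q]$, then it agrees with it on $[0,Q]$.
\item Let $A\in q\Z$ and $F(A)=I_QZ$, with $Z$ a linear combination of classes of towers. Then, for $N\geq0$ and $0\le r\le Q$,
\[
\sum F(A\underbrace{\pm\,Q\pm\cdots\pm Q}_{N}\pm\,r)=\sT_{Q,r}\sT_{1,1}^NZ,
\]
where the sum is over all $2^{N+1}$ choices of signs.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $Q$-segments on $[0,Q]$, and the functions $s\mapsto[\sT_{Q,s}\varphi]$ with $\varphi$ a tower, satisfy \eqref{eq:seq} at $A=q,2q,\dots,(p-1)q$. For $s\mapsto[f^r]$, divide all weights by $q$ and use Lemma~\ref{lem:rule}(1) with $b=\tau=0$.

In the other cases, after dividing the weights by $q$, we need
\[
\Theta_{s,0}\Theta_{r,a}\psi\sim_0\Theta_{r+s,a}\psi\oplus\Theta_{r-s,a}\psi,\qquad\psi=I_{q'}\varphi,
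\]
where $q'\geq p$, $p\nmid r$, $0<r<q'$ and $0\le s\le1$. Either $\varphi$ is standard and $a=-v(q')$, or $\varphi$ is a tower, $q'=p$ and $a=0$. In both cases Lemma~\ref{lem:rule}(2) applies, by \eqref{eq:int}. This proves (1).

For (2), the $q$-sequence $G(s)=F(A+s)+F(A-s)$ equals $\sS_{q,s}I_pZ=\sT_{Q,s}Z$ on $[0,q]$. By what precedes, the same equality holds on $[0,Q]$. This is the case $N=0$. In particular $G(Q)=I_Q\sT_{1,1}Z$, and we conclude by induction on $N$, replacing $(F,A)$ by $(G,Q)$.
\end{proof}

\subsection{The action of $\chi_q$}
Put $\chi_q=[\delta_{q+1}]-[\delta_{q-1}]$, so that $\chi_1=[\delta_2]$.

\begin{proposition}\label{prop:chi}
If $F$ is a $q$-sequence and $s\equiv1\pmod q$, then
\[
\chi_qF(s)=F(s+q)+F(s-q).
\]
\end{proposition}

\begin{proof}
For $q=1$ this is \eqref{eq:seq}. Let $q\geq p$. We may assume that $s=1$ and that $F$ is a single segment $s\mapsto[\psi_s]$ on $[0,q]$.

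The module $\delta_a\otimes\coker\psi$ is presented by $\psi^{[a]}=\psi(f-x)$, acting on coefficients in $\Z_p[x]/(x^a)$. The index $x^i\ell$ has weight $w_\ell+a-1-2i$. By \eqref{eq:seq} at $A=0$ and $A=q$, it suffices to prove
\begin{equation}\label{eq:five}
\psi_1^{[q+1]}\oplus\psi_{q-1}\oplus\psi_{q-1}\ \sim_0\ \psi_1^{[q-1]}\oplus\Theta_{1,-k}\psi_q\oplus\Theta_{q-1,-k}\psi_0 .
\end{equation}
At $f=1$, all these matrices are invertible over $\Z_p$.

\smallskip
\emph{1) Reduction to a conjugacy problem.} The $\psi_s$ are built from an initial monomial $f^c$. Replace $c$ by $c+p^N$. All row weights in \eqref{eq:five} increase by one and the same amount, and all column weights decrease by that amount. As $N\to\infty$, the values at $f=1$ tend to the original ones. At $f=1$, the possible pairs $(U,U')$ range over a compact set that does not depend on $N$. So it suffices to prove \eqref{eq:five} for large $N$. We may thus assume that row weights are positive and column weights negative.

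Put $f=1$ from now on. For a matrix with a Casimir structure, the span of the rows of weight $\geq w>0$ is then the sum of the generalized eigenspaces of $\Omega$ for the eigenvalues $\geq w^2/4$. The span of the columns of weight $\geq-w$ is the sum for the eigenvalues $\le w^2/4$.

Suppose that $U$, invertible over $\Z_p$, conjugates the row operators $\Omega$ of the two sides $\psi,\psi'$ of \eqref{eq:five}. Then $U'=\psi'^{-1}U\psi$ conjugates the column operators. Both respect the weight filtrations, so they give a $0$-equivalence. It therefore suffices to compare the row lattices together with $\Omega$.

\smallskip
\emph{2) The operators.} The $\psi_s$ have a common row lattice $\Lambda$. By \eqref{eq:xi} and \eqref{eq:int}, there is $z\in\End\Lambda$ such that $\Omega(\psi_s)=(qz+s)^2/4$. Namely, $qz=\pm r_0$ or $qz=\pm(2\xi+r_0)$, according to the kind of segment. Modulo $2\End\Lambda$, the operator $z$ is congruent to an integer scalar, which has the parity of the weights of $I_q^{-1}\psi_0$. Put $\cA=\Z_p[z]\subset\End\Lambda$ and
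\[
\lambda_i=(qz+q+1-2i)^2/4,\qquad\text{so that}\qquad\lambda_i-\lambda_j=(j-i)(qz+q+1-i-j).
\]

On $\Q_p[x]/(x^a)$ consider the operator
\[
J_a(c):\ x^i\longmapsto\tfrac14(c+a-1-2i)^2x^i+i(a-i)x^{i-1}.
\]
It is induced by $\big(\frac{c+a-1}2-x\partial_x\big)^2+\partial_x(a-x\partial_x)$. Substituting $\partial_x-\frac c{2(1-x)}$ for $\partial_x$ and expanding, one finds
\[
(1-x)^{-c/2}J_a(c)(1-x)^{c/2}=J_a(0)+\frac{c^2}{4(1-x)} .
\]
Now $\psi^{[a]}=(1-x)^{w/2}\psi(1-x)^{-w/2}$ is intertwined by
\[
\Omega^{[a]}=(1-x)^{w/2}\Big(J_a(0)+\frac\Omega{1-x}\Big)(1-x)^{-w/2}.
\]
This is $J_a(w)$ plus the matrix obtained from $E$ by replacing each $f^\nu$ by $(1-x)^{\nu-1}$. Hence it is a Casimir structure.

For $\psi_1$ we have $\Omega=c^2/4$ with $c=qz+1$. So $\Omega^{[a]}=gJ_a(c)g^{-1}$, where $g=(1-x)^{w/2}(1-x)^{-c/2}$. Write $c=c_*+2q\gamma$, with $\gamma\in\End\Lambda$ and $c_*$ an integer of the parity of the weights. Then $g=(1-x)^{(w-c_*)/2}(1-x)^{-q\gamma}$. Since $\binom{q\gamma}i\in\Z_p[\gamma]$ for $i\le q$, the unipotent matrix $g$ is integral when $a\le q+1$. So the lattice of $\psi_1^{[q\pm1]}$ is obtained by tensoring $\Lambda$ with the free $\cA$-module with operator $J_{q\pm1}(qz+1)$.

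The three other lattices in \eqref{eq:five} also come from free $\cA$-modules. Put $t=(\Omega-\lambda_1)/q$ and
\[
g_0=t-z-1,\qquad g_1=t,\qquad g_2=t+(q-1)z .
\]
The matrix $\psi_{q-1}$ gives $\cA[t]/(g_1)$. By \eqref{eq:basis} and the parity of $z$, the lattice of $\Theta_{s,-k}\psi_0$ is $\Lambda\oplus\vartheta\Lambda$, where $\vartheta=\xi/q+z/2$ and $\xi^2=\Omega(\psi_0)$. We have $\vartheta(\vartheta-z)=0$, and the operator on this lattice is $(s-qz)^2/4+qs\vartheta$. For $s=q-1$ this gives $\cA[t]/(g_1g_2)$. The same computation, with $z+1$ in place of $z$ and $s=1$, shows that $\Theta_{1,-k}\psi_q$ gives $\cA[t]/(g_0g_1)$.

\smallskip
\emph{3) Splitting $J_{q\pm1}$.} Write $J=J_{q+1}(qz+1)$, so that $Jx^i=\lambda_ix^i+\kappa_ix^{i-1}$ with $\kappa_i=i(q+1-i)$. Let $M[i,j]$ be the subquotient with basis $x^i,\dots,x^j$. We regard it as a module over $\cA[J-\lambda_1]$. For $2\le i\le q-1$ we have $v(i(i-1))<k$, and each of
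\[
\kappa_i,\qquad(i-1)(q-i),\qquad\lambda_1-\lambda_i,\qquad\lambda_i-\lambda_q
\]
is $i(i-1)$ times a unit of $\cA$. In particular, after rescaling the basis by units, $J_{q-1}(qz+1)$ is $M[1,q-1]$.

On $M[0,1]$, the operator $J-\lambda_1$ is divisible by $q$. So $(J-\lambda_i)/\kappa_i$ is an automorphism of $M[0,1]$ for $2\le i\le q-1$. The formula $\rho(x^i)=\kappa_i(J-\lambda_i)^{-1}\rho(x^{i-1})$ thus defines a retraction $\rho:M[0,q-1]\to M[0,1]$. The coefficient of $x^1$ in $\rho(x^{q-1})$ is a unit. With $K=\ker\rho\cong M[2,q-1]$ we get
\[
M[1,q-1]\cong K\oplus\cA[t]/(g_1).
\]

Next, $M[2,q]$ contains an eigenvector $\sum u_ix^i$ for $\lambda_q$ with $u_q=1$. Indeed, the equations $(\lambda_q-\lambda_i)u_i=\kappa_{i+1}u_{i+1}$ give $\kappa_iu_i\in q\cA^\times$, so $u_i\in\cA$. Hence $M[2,q]$ retracts onto $M[2,q-1]$, and $K$ is a direct summand of $M[0,q]$.

The quotient $M[0,q]/K$ has the basis $x^0,x^1,x^q$, with
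\[
g_0x^0=0,\qquad g_1x^1=x^0,\qquad g_2x^q=\rho(x^{q-1}).
\]
So it is $\cA[t]/(g_0g_1g_2)$. Finally $g_2-g_0=qz+1$ is a unit. Therefore $\mathrm{diag}(g_0,g_2)$ is equivalent to $\mathrm{diag}(1,g_0g_2)$ over $\cA[t]$. Multiplying by $g_1$ gives
\[
\cA[t]/(g_0g_1g_2)\oplus\cA[t]/(g_1)\cong\cA[t]/(g_0g_1)\oplus\cA[t]/(g_1g_2).
\]
Adding $K\oplus\cA[t]/(g_1)$ to both sides proves \eqref{eq:five}.
\end{proof}

\section{Decomposition of the weight spaces}\label{sec:dec}

\subsection{A sum over monomials}
Let $\beta=(\beta_0,\beta_1,\dots)$ be a finitely supported sequence of integers. We define linear combinations $F_{\beta,q}$ of $q$-segments on $[0,q]$, by descending induction on $q=p^k$. For $q$ large, $F_{\beta,q}(s)=[\delta_s]$. In general,
\[
F_{\beta,q}(s)=F(s+\beta_kq),
\]
where $F$ is the $q$-sequence that agrees with $F_{\beta,pq}$ on $[0,q]$. Let $\beta'$ be $\beta$ with its first $v(Q)$ terms removed. Since $I_Q\sS_{q,s}=\sS_{Qq,Qs}$, descending induction gives
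\begin{equation}\label{eq:self}
F_{\beta,Qq}(Qs)=I_QF_{\beta',q}(s).
\end{equation}

Let $P=\sum P_\beta\prod_kz_k^{\beta_k}$ be a Laurent polynomial that is invariant under each inversion $z_k\mapsto z_k^{-1}$. Let $\widehat P\in\cR$ be obtained by substituting $\chi_{p^k}$ for $z_k+z_k^{-1}$. Then
\begin{equation}\label{eq:P}
\sum_\beta P_\beta F_{\beta,1}(1)=\widehat P,\qquad\sum_\beta P_\beta F_{\beta,1}(0)=0 .
\end{equation}
To see this, take $P$ to be a product of polynomials in one variable, and sum over the $\beta_k$ in decreasing order of $k$. The first formula follows from Proposition~\ref{prop:chi}. For the second, note that a $q$-sequence with $F(0)=0$ is odd, because the $q$-sequence $F(s)+F(-s)$ vanishes on $[0,q]$.

For a monomial $u=(i,j)$, let $\beta_k(u)$ be the sum of the $k$-th base $p$ digits of the $i_t$, minus the sum of those of the $j_t$. Put
\[
\Sigma(h)=\sum_{u\text{ of weight }h}F_{\beta(u),1}(1).
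\]
The polynomial $\sum_u\prod_kz_k^{\beta_k(u)}$ is a product over $t$. Each factor is invariant under the inversions, since one can exchange the $k$-th digits of $i_t$ and $j_t$. So \eqref{eq:P} gives
\begin{equation}\label{eq:mult}
\Sigma(h)=\Sigma(h_0)\Sigma(h_1)\cdots\Sigma(h_d).
\end{equation}

\subsection{Grouping the monomials}
Attach a tower to each non-null monomial $u$, following the recursion of Section~\ref{sec:rule}:
\[
\psi(u)=f^{1+|i|-|j|}\ \text{ in case (a)},\qquad\psi(u)=\sT_{q,|r|}\sT_{1,1}^N\psi(u')\ \text{ in case (c)}.
\]
Let $l(u)$ be the number of its letters. They correspond to the steps of $\pi(u)$, and the signs of the abscissae of these steps form the \emph{sign pattern} of $u$. A step of abscissa $0$ is counted as having each sign with weight $1/2$.

\begin{proposition}\label{prop:dec}
Let $u$ run over the non-null monomials of weight $h$. Then
\[
[R_h\otimes\Z_p]=\Sigma(h)=\sum_u2^{-l(u)}[\psi(u)].
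\]
Among those $u$ for which $\psi(u)$ is a given word, all sign patterns occur equally often.
\end{proposition}

\begin{proof}
We first prove the second equality and the assertion on signs, by induction on $|h|$.

\smallskip
\emph{1) Removing the lower digits.} Put $\beta=\beta(u)$ and $s_k=1+\sum_{l<k}\beta_lp^l$. For $k\geq1$, this is the number $c_{d+1}$ computed modulo $p^k$. If there is no meeting modulo $p,\dots,p^k$, then Lemma~\ref{lem:seq}(1) gives
\[
F_{\beta,1}(1)=F_{\beta,p}(s_1)=\cdots=F_{\beta,p^k}(s_k).
\]
So a monomial of case (a) contributes $[\delta_{1+|i|-|j|}]$, as required.

For the other monomials, fix the least modulus $Q=pq$ with a meeting. Fix also the vector $\bar h=\bar\imath+\bar\jmath$, where the residues are taken modulo $Q$. Then $(\bar\imath,\bar\jmath)$ ranges over the set $B$ of pairs with entries in $[0,Q-1]$ and sum $\bar h$ whose least modulus with a meeting is $Q$. Independently, $u'$ ranges over all monomials of weight $h'=(h-\bar h)/Q$.

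The function $F_{\beta(u),Q}$ depends only on $u'$. Let $F$ be the $q$-sequence that extends $\sum_{u'}F_{\beta(u),Q}$. By the displayed equalities, the monomials lying over a given element of $B$ contribute $F(c_{d+1})$ in total. By Lemma~\ref{lem:seq}(1), \eqref{eq:self} and \eqref{eq:P},
\[
F(0)=0,\qquad F(Q)=I_Q\Sigma(h').
\]

\smallskip
\emph{2) Reflections.} Count the multiples of $q'$ in the interval attached to $t$. We find that $t$ has a meeting modulo $q'$ if and only if
\begin{equation}\label{eq:meet}
\lfloor(i_t+c)/q'\rfloor+\lfloor(j_t-c)/q'\rfloor=\lfloor i_t/q'\rfloor+\lfloor j_t/q'\rfloor ,
\end{equation}
where $c\equiv c_t\pmod{q'}$. This condition depends only on $i_t,j_t,c$ modulo $q'$.

Take an element of $B$ in which $t$ meets $A$ modulo $Q$, and put $c=c_t-A$. Replace $(\bar\imath_t,\bar\jmath_t)$ by $(\bar\jmath_t-c,\bar\imath_t+c)$, and exchange $\bar\imath_{t'}$ and $\bar\jmath_{t'}$ for all $t'>t$. The new entries lie in $[0,Q-1]$ because $t$ meets $A$, and the sum $\bar h$ is unchanged. The index $t$ still meets $A$. The later positions, and the later multiples met, are reflected in $A$.

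For every $q'\le Q$, this operation exchanges the two sides of \eqref{eq:meet} at $t$, and preserves \eqref{eq:meet} at the other indices. So we remain in $B$.

Apply the operation at the first index responsible for the term $A_l$ of the list $A_0,\dots,A_N$. This is an involution, and it changes the signs of $A_{l+1}-A_l,\dots,A_N-A_{N-1}$ and $r$. These involutions generate all sign changes. Hence, for given $A_0$, $N$ and $|r|$, all signs in
\[
c_{d+1}=A_0\pm Q\pm\cdots\pm Q\pm|r|
\]
occur equally often in $B$.

By induction, $\Sigma(h')$ is a combination of classes of towers. By Lemma~\ref{lem:seq}(2), these elements of $B$ contribute on average
\[
0\quad\text{if }A_0=0,\qquad2^{-N-1}\,\sT_{Q,|r|}\sT_{1,1}^N\Sigma(h')\quad\text{if }A_0=Q .
\]
Together with the induction hypothesis for $h'$, this proves both assertions.

\smallskip
\emph{3) The first equality.} By \eqref{eq:mult} we may take $d=0$. The interval $[1-\bar\jmath,1+\bar\imath]$ contains $0$ if and only if $\bar\jmath\geq1$. It contains $q$ if and only if $\bar\imath=q-1$. So case (a) occurs only for $(i,j)=(h,0)$ with $p\nmid h+1$. Case (c) occurs only for $q=p$ and $(\bar\imath,\bar\jmath)=(p-1,0)$, and then $N=r=0$.

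Thus $\Sigma(h)=[\delta_{h+1}]$ if $p\nmid h+1$, and $\Sigma(h)=I_p\Sigma(h')$ if $h+1=p(h'+1)$. Since $I_p[\delta_a]=[\delta_{pa}]$, induction gives $\Sigma(h)=[\delta_{h+1}]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}\label{ss:end}
Compare $\pi(u)$ with the path of the word $\psi(u)$ that has the same sign pattern. By \eqref{eq:comm}, the two agree except at the letters with first coordinate $0$. Such a letter has the form $(0,1-K)$ with $K\geq1$, and occurs at an abscissa divisible by $p^K$. Its step $\pm(0,K-1)$ corresponds to the step $(0,0)$ of $\pi(u)$. Both endpoints of this step survive the first $K-1$ reductions, which shrink it to $(0,0)$. So the two paths have the same exponent.

Let $w=1+|h|-2m$ and $e\in\{1,2,\dots,\infty\}$. We compute the multiplicity of $\Z_p/p^e\Z_p$ in the component of degree $w-1$ of $M/fM$. For $M=R_h\otimes\Z_p$, this component is $(R_h/fR_h)_m\otimes\Z_p$. For $M=\coker\psi(u)$, Proposition~\ref{prop:tower} shows that the multiplicity is the number of paths of $\psi(u)$ with final abscissa $w$ and exponent $e$.

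By Proposition~\ref{prop:dec}, the multiplicity for $R_h\otimes\Z_p$ is the sum over $u$ of the proportion of such paths among the $2^{l(u)}$ paths of $\psi(u)$. By the equidistribution of signs, this sum is the number of non-null $u$ such that $\pi(u)$ has final abscissa $w$ and exponent $e$. The final abscissa is $w$ exactly when $|j|=m$.

Finally, modulo $p$ a tower is a positive power of $f$ times the identity. Its constant term is therefore divisible by $p$, and
\begin{equation}\label{eq:pos}
e_p(u)\geq1\quad\text{for every non-null }u .
\end{equation}
This proves Theorem~\ref{thm:alg}, and hence Theorem~\ref{thm:main}.\qed

\section{Consequences and special cases}

\subsection{Matrices of multinomial coefficients}
In the monomial bases, $f^s:(R_h)_{m-s}\to(R_h)_m$ has the matrix
\[
\Bigg(\binom s{j_0-j_0',\dots,j_d-j_d'}\Bigg)_{j,j'},\qquad0\le j,j'\le h,\quad|j|=m,\quad|j'|=m-s .
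\]
These include the matrices of \cite{Liu} and \cite{Pro}, the Carlitz matrices, and, up to the factor $s!$, the inclusion matrices of subsets.

\begin{cor}
Let $s\geq1$ and $\tilde h=(h_0,\dots,h_d,s-1)$. Over $\Z_p$, the cokernel of the matrix above is $\bigoplus\Z_p/p^{e_p(i,j)}\Z_p$, summed over the monomials $(i,j)$ of weight $\tilde h$ with $|j|=m$.
\end{cor}

\begin{proof}
Eliminating the last variable gives $R_{\tilde h}/fR_{\tilde h}\cong R_h/f^sR_h$.
\end{proof}

\subsection{Cohomology over a field}
Modulo $p$, only the notion of null monomial is needed. This gives a cancellation-free count for the characters that are computed by generating functions in \cite{KMRR}.

\begin{cor}
Over a field of characteristic $p$, the multiplicity of the weight $h$ in the $d$-th cohomology group of the line bundle of weight $\mu$ is the number of non-null monomials $(i,j)$ of weight $h$ with $|j|=m$.
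\end{cor}

\begin{proof}
This cohomology group is the cokernel of $\phi_{m,n}$ over the field. Apply Theorem~\ref{thm:main} and \eqref{eq:pos}.
\end{proof}

\begin{rmk}
The direct sum of the groups $H^d(\mu)$ over all $m$ and $n$ is the local cohomology module $H^{d+1}_{(Y_0,\dots,Y_d)}(\Z[X,Y]/(f))$. For $d=2$ this is Singh's example of a local cohomology module with $p$-torsion for every $p$ \cite{Sin}. Theorem~\ref{thm:main} gives the structure of each of its multigraded components, for every $d$.
\end{rmk}

\begin{rmk}
For $h=(1,\dots,1)$, a monomial is a walk on $\Z$ with $d+1$ steps $\pm1$, starting at $1$. If the walk never reaches $0$, then $e_p=\infty$. Otherwise let $H$ be its maximum before it first reaches $0$. At every stage of the reduction, the points of the path lie on a line, except possibly the initial path's last point, which is discarded. The intercept of this line starts at $0$ and increases by $1$ for each power $p^k\le H$ with $k\geq1$. So $e_p=\lfloor\log_pH\rfloor$, and the walk contributes $\Z/\mathrm{lcm}(1,\dots,H)$. This is an alternative to Wilson's diagonal form \cite{Wil} for two consecutive levels of the Boolean lattice.
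\end{rmk}

\begin{thebibliography}{KMRR}

\bibitem[BG]{BG} J.~N. Bernstein and S.~I. Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. 41 (1980).

\bibitem[CGJL]{CGJL} C.~Chen, A.~Guo, X.~Jin and G.~Liu, \emph{Trivariate monomial complete intersections and plane partitions}, arXiv:1008.1426.

\bibitem[GR]{GR} Z.~Gao and C.~Raicu, \emph{Cohomology of line bundles on the incidence correspondence}, arXiv:2210.03656.

\bibitem[Gre]{Gre} J.~A. Green, \emph{The modular representation algebra of a finite group}, Illinois J. Math. 6 (1962).

\bibitem[HM]{HM} C.~Han and P.~Monsky, \emph{Some surprising Hilbert--Kunz functions}, Math. Z. 214 (1993).

\bibitem[Kup]{Kup} G.~Kuperberg, \emph{Kasteleyn cokernels}, Electron. J. Combin. 9 (2002), R29.

\bibitem[KMRR]{KMRR} A.~Kyomuhangi, E.~Marangone, C.~Raicu and E.~Reed, \emph{Cohomology characters on the incidence correspondence}, arXiv:2609.01371; see also arXiv:2411.13450.

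\bibitem[Lit]{Lit} P.~Littelmann, \emph{Paths and root operators in representation theory}, Ann. of Math. 142 (1995).

\bibitem[Liu]{Liu} L.~Liu, \emph{On the cohomology of line bundles over certain flag schemes}, arXiv:1908.08438.

\bibitem[LP]{LP} L.~Liu and P.~Polo, \emph{On the cohomology of line bundles over certain flag schemes II}, arXiv:1908.08432.

\bibitem[OD]{OD} E.~M. O'Dorney, \emph{Even-carry polynomials and cohomology of line bundles on the incidence correspondence in positive characteristic}, arXiv:2404.04166.

\bibitem[Pro]{Pro} R.~A. Proctor, \emph{Product evaluations of Lefschetz determinants for Grassmannians and of determinants of multinomial coefficients}, J. Combin. Theory Ser. A 54 (1990).

\bibitem[Sin]{Sin} A.~K. Singh, \emph{$p$-torsion elements in local cohomology modules}, Math. Res. Lett. 7 (2000).

\bibitem[Soe]{Soe} W.~Soergel, \emph{The combinatorics of Harish-Chandra bimodules}, J. Reine Angew. Math. 429 (1992).

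\bibitem[Wil]{Wil} R.~M. Wilson, \emph{A diagonal form for the incidence matrices of $t$-subsets vs.\ $k$-subsets}, European J. Combin. 11 (1990).

\end{thebibliography}

\end{document}
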